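# One extremal layer: a short proof of the Ye–Barg theorem on optimal-access MDS codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Barg constructed explicit optimal-access MDS array codes of length $n$ with $r$ parities and sub-packetization $r^{\lceil n/r\rceil}$, together with a variant that has group optimal access. We give a short proof of their results, for the same codes over the same fields. The MDS property and both repair properties follow from one lemma, which is proved by looking at a single pair of symbols. The lemma needs no case analysis and no decoding procedure. The only outside fact used is that a Vandermonde matrix with distinct nodes is invertible.

## 1. The theorem and its known proofs

An $(n,k,l)$ *array code* over a finite field $F$ is a subspace of $(F^l)^n$ of dimension $kl$. Its $n$ coordinates are called *nodes*, and $r=n-k$. The code is *MDS* if its projection onto any $k$ nodes is bijective.

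By the cut-set bound [1], repairing one node of an MDS code from $d\ge k$ helper nodes requires at least $dl/(d-k+1)$ symbols. A repair that reads only this many symbols has *optimal access*.

**Theorem** (Ye and Barg [2]). *Let $1\le r\le n$ and $k=n-r$.*

**(a)** *Suppose that $n=sm$ with $s\le r$, and that $|F|\ge n$. The explicit code $\mathcal C$ of Section 2, whose nodes form $m$ groups of size $s$, is an $(n,k,l=s^m)$ MDS array code.*

**(b)** *Every node of $\mathcal C$ can be repaired from the other $s-1$ nodes of its group and any $k$ nodes outside the group, by reading $l/s$ symbols from each.*

**(c)** *For arbitrary $n$ and $|F|\ge r\lceil n/r\rceil$, there is an explicit $(n,k,l=r^{\lceil n/r\rceil})$ MDS array code in which every node can be repaired by reading $l/r$ symbols from each of the other nodes.*

Parts (b) and (c) meet the cut-set bound, with $d=k+s-1$ and $d=n-1$ respectively. The sub-packetization in (c) is close to the lower bound $r^{(k-1)/r}$ of [3]. Our proof uses Constructions 1 and 2 of [2], so it covers Theorems 1 and 5–8 and Corollary 4 of that paper. The claim of low-complexity encoding and decoding is proved in Section 4.

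Like the constructions in [2], we assume $|F|\ge3$. Over $\mathbb F_2$ the hypotheses force $n\le2$, and the only nonzero code concerned is the repetition code of length 2.

### Earlier proofs

* **Ye and Barg [2]** show that an $rl\times rl$ parity-check submatrix is invertible. They use induction on the number of distinct Vandermonde columns in a strip of rows, with a separate lemma to start the induction and a three-way case split. For group repair they eliminate a group with annihilating polynomials and then run the MDS argument again.

* **Sasidharan, Vajha and Kumar [4]** independently found essentially the same codes, now called Clay codes [6, 7]. They describe a codeword as layers of scalar MDS codewords coupled in pairs, and decode in rounds ordered by an *intersection score*. The most compact version of this argument that I know is in [5, Section V].

* **Li, Tang and Tian [8]** couple one group at a time. They prove that this step preserves the MDS property, gives the group optimal repair, and preserves the repair of the other nodes. Iterating gives the parameters in (c), even for $|F|\ge n$.

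Later work extends these methods to arbitrary helper sets over larger fields [9] and to cooperative repair [10]. The arguments of [4, 5] and [8] are the simplest I know for the theorem above.

### What is new

The contribution is the lemma of Section 3, with its one-paragraph proof, and the derivation of all three parts from it. Section 5 lists the steps of the earlier proofs that it makes unnecessary.

The ingredients are known. The uncoupled array $y$ comes from [4], and the quantity $|A\cap K|$ below is $m$ minus the intersection score of [4]. Passing from one uncoupled symbol to its partner through a known stored symbol also appears in [5, 8].

## 2. The code

Let $n=sm$, and split the nodes $1,\dots,n$ into $m$ groups of $s$ consecutive nodes. Fix distinct $\lambda_1,\dots,\lambda_n\in F$ and $\gamma\in F\setminus\{0,1\}$.

A *layer* is a set $A$ that contains exactly one node from each group. There are $l=s^m$ layers, and each node lies in $l/s$ of them. Node $i$ stores one symbol $c_A(i)$ for every layer $A$.

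A *cell* is a pair $(A,i)$ consisting of a layer and any node. Its *partner* is the cell $(B,j)$, where

$$j=\text{the node of $A$ in the group of $i$},\qquad B=(A\setminus\{j\})\cup\{i\}.$$

The partner of $(B,j)$ is again $(A,i)$. If $i\in A$, the cell is its own partner. For example, with groups $\{1,2\}$ and $\{3,4\}$, the partner of $(\{1,3\},2)$ is $(\{2,3\},1)$.

For an array $c$, define the *uncoupled array* $y$ by

$$y_A(i)=\theta_{ij}\,c_A(i)+c_B(j),\qquad 
\theta_{ij}=\begin{cases}\gamma,& i<j,\\ 0,& i=j,\\ 1,& i>j,\end{cases}\tag{1}$$

where $(B,j)$ is the partner of $(A,i)$. The code $\mathcal C$ consists of all arrays $c$ such that

$$\sum_{i=1}^n\lambda_i^t\,y_A(i)=0\qquad\text{for every layer $A$ and every } 0\le t<r, \tag{2}$$

with the convention $0^0=1$.

*This is exactly Construction 1 of [2].* The row index $a=(a_m,\dots,a_1)$ used there corresponds to the layer $A=\{(v-1)s+a_v+1:1\le v\le m\}$. In row $a$ of the $t$-th parity check of [2], a node $i\notin A$ contributes $\theta_{ij}\lambda_i^tc_A(i)$. A node $j\in A$ contributes $\sum_i\lambda_i^t\,c_{(A\setminus\{j\})\cup\{i\}}(j)$, where $i$ runs over the group of $j$. Collecting the terms for each $i$ gives (2).

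## 3. The proof

**Lemma.** *Let $K$ be a set of $k$ nodes, and let $T$ be a set of nodes whose groups are disjoint from $K$. Suppose that $c\in\mathcal C$ satisfies $c_A(i)=0$ for all $i\in K$ and all layers $A\supseteq T$. Then $y_A=0$ for all layers $A\supseteq T$.*

*Proof.* Suppose not. Among the layers $A\supseteq T$ with $y_A\ne0$, choose one with $|A\cap K|$ largest. Only $r$ nodes lie outside $K$, so the Vandermonde equations (2) force $y_A(i)\neq0$ for some $i\in K$. Let $(B,j)$ be the partner of $(A,i)$. Then $B\supseteq T$, because the group of $i$ does not meet $T$. Since $c_A(i)=0$, equation (1) at these two cells reads

$$y_A(i)=c_B(j),\qquad y_B(j)=\theta_{ji}\,c_B(j).$$

The first equation gives $c_B(j)\ne0$, so $j\notin K$. In particular $j\ne i$, so the second gives $y_B\ne0$. But $|B\cap K|=|A\cap K|+1$, contradicting the choice of $A$. ∎

**Proof of (a).** Let $c\in\mathcal C$ vanish on a set $K$ of $k$ nodes. The lemma with $T=\varnothing$ gives $y=0$. For partners $(A,i)$ and $(B,j)$, equation (1) gives

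$$(1-\theta_{ij}\theta_{ji})\,c_A(i)=y_B(j)-\theta_{ji}\,y_A(i).\tag{3}$$

The factor on the left is $1$ or $1-\gamma$, so $c=0$. Thus the projection of $\mathcal C$ onto $K$ is injective. It is bijective because the $rl$ equations (2) leave $\dim\mathcal C\ge kl$. ∎

**Proof of (b).** Let $f$ be the failed node, $G$ its group, and $K$ any $k$ nodes outside $G$. From each helper $i\in K\cup(G\setminus\{f\})$, read the $l/s$ symbols $c_A(i)$ with $f\in A$. By linearity, it suffices to show that if these symbols are all zero, then so is node $f$.

The lemma with $T=\{f\}$ gives $y_A=0$ whenever $f\in A$. Let $B$ be any layer, and let $(A,i)$ be the partner of $(B,f)$. Then $f\in A$ and $i\in G$, and (1) gives

$$c_B(f)=y_A(i)-\theta_{if}\,c_A(i).\tag{4}$$

The right side is zero, since $c_A(i)$ was read unless $i=f$, and $\theta_{ff}=0$. ∎

**Proof of (c).** We use the standard shortening, as in [4]. Take the code $\mathcal C$ with $s=r$ and length $N=r\lceil n/r\rceil$. Keep the codewords that vanish on the last $N-n$ nodes, and delete those nodes. When $r\nmid n$, this is Construction 2 of [2].

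Any $k$ remaining nodes and the deleted nodes together number $N-r$, so the new code is MDS by (a). By (b), a failed node is determined by $l/r$ symbols from each of the other $N-1$ nodes. The deleted nodes are zero and need not be read. ∎

This completes the proof of the theorem.

## 4. Encoding and decoding

Suppose that $c$ is given on a set $K$ of $k$ nodes. Systematic encoding and erasure decoding both consist of computing the rest of $c$.

Visit the layers in nonincreasing order of $|A\cap K|$. At layer $A$, compute $y_A(i)$ for each $i\in K$ from (1). The symbol $c_B(j)$ needed there is given if $j\in K$. Otherwise $B$ has already been visited, and

$$c_B(j)=\bigl(y_B(j)-c_A(i)\bigr)/\theta_{ji}.$$

Then solve (2) for the other $r$ entries of $y_A$. After the last layer, obtain $c$ from (3).

The $r\times r$ Vandermonde matrix is the same for all layers. The total cost is therefore one $r\times r$ inversion and $O(rnl)$ field operations. For the shortened code, include the deleted nodes in $K$. To repair a node $f$, make the same pass over the layers that contain $f$, and finish with (4).

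## 5. Comparison with the earlier proofs

Choosing an extremal layer is a form of induction, so the saving does not come from that choice alone. It comes from making the claim about $y$ only. This removes three parts of the earlier arguments.

**1. Recovering the erased symbols inside the induction.** In [2] and [4, 5], the induction hypothesis says that certain erased symbols of $c$ have been determined. To maintain it, every step must convert $y$ back into $c$. In [4, 5] this gives three cases, according to whether the partner of an erased cell is itself, a surviving cell, or another erased cell. The last case needs a second layer of the same score and a $2\times2$ system, so each round has two phases. The three cases in [2] serve the same purpose.

In the lemma, the single zero $c_A(i)$ carries a nonzero entry directly from $y_A$ to $y_B$. A pair of erased cells is never examined, and there is no base case. The coupling is inverted once, after the lemma, by the identity (3). That identity is the only place where $\gamma\ne1$ is used.

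**2. The chain of intermediate codes.** The proof in [8] avoids the intersection score by transforming the code $\lceil n/r\rceil$ times. The MDS proof for one step has several stages: solve pairs, decode some instances, cancel them, and decode the rest. One must also prove that each step preserves the repair schemes already obtained. Here there is only one code, and nothing has to be preserved.

**3. A separate argument for group repair.** Group repair requires an additional argument in [2] and [4], and [8] treats only $d=n-1$. Here the MDS property is the case $T=\varnothing$ of the lemma. Repair, for every $s\le r$, is the case $T=\{f\}$.

## 6. Two remarks

**Other base codes and couplings.** The lemma uses (2) only to know that a nonzero $y_A$ cannot vanish on $K$. So (2) may be replaced by the parity checks of any linear $[n,k]$ code that has $K$ as an information set. Likewise, the lemma only needs the two coupling coefficients in (1) to be nonzero when $i\neq j$. It therefore also applies to the symmetric coupling of [4].

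**Field size.** The proof of (c) applies the lemma only when the complement of $K$ is a group or a subset of $\{1,\dots,n\}$. It is therefore enough that $\lambda_1,\dots,\lambda_n$ be distinct and that the values within each group be distinct. The deleted nodes may reuse values from the first group, by setting $\lambda_{n+i}=\lambda_i$ for $1\le i\le N-n$. Thus Construction 2 of [2] works whenever $|F|\ge n$, which matches the field size obtained in [8].
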